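\documentclass[12pt]{llncs}

\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\poa}{\mathrm{PoA}}

\title{The Max-Distance Network Creation Game\\ with Positive Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{plain}

\maketitle

\begin{abstract}
We study the \emph{bounded-budget network creation game}, in which each of $n$
players activates a prescribed number of edges and tries to minimize its
\emph{maximum} distance to the other players. The price of anarchy (PoA) is
known to be $\Theta(n)$ if zero budgets are allowed, and $\Theta(1)$ if all
budgets are equal to 1. For general positive budgets it was only known to lie
between $\Omega(\sqrt{\log n})$ and $O(n)$, and the case of a common budget
$b\ge 2$ was open. We show that in the latter case the PoA is polynomial in $n$
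for every fixed $b$, with exponent $1/(\log_2 b\pm O(\log\log b))$. More
precisely, we prove a lower bound of
$\Omega(n^{1/(\log_2 b+\log_2\log_2 b+O(1))})$ for every $b\geq 2$, and an upper
bound of $O(n^{1/(\log_2 b-2\log_2\log_2 b)})$ for every $b\ge 512$. All the
hidden constants are absolute, so a common budget $b\geq 2$ guarantees a
constant PoA if and only if $b=n^{\Omega(1)}$. For general positive budgets, we
raise the lower bound to $\Omega(\sqrt n)$ and we prove an upper bound of
$O(n^{0.99})$. As a by-product, the largest diameter of a graph which is stable
under the insertion of $k$ edges at a node grows with exponent
$(1+o(1))/\log_2 k$, against the exponent $1/(k+1)$ of the known tori.
\end{abstract}

\section{Introduction}

A \emph{network creation game} (NCG) describes how a network is formed when
there is no central designer. Its $n$ players are the nodes of a graph. Each of
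them decides which incident edges to activate, and wishes to be close to the
other nodes in the graph produced by all these decisions. The basic question is
how much worse than an optimal network a stable one can be.

The answer depends on what prevents a player from activating every edge. In the
classic models edges have a price. In many applications, such as peer-to-peer
overlays, a node is instead given a fixed number of links to maintain, and it
only chooses where they lead. This number is often a parameter of the protocol,
and hence is the same for all the nodes. It is then natural to ask how large it
must be for selfish choices to result in a network of small diameter. We answer
this question for players who care about their maximum distance.

\paragraph{Previous work.}
Fabrikant \emph{et al.}~\cite{FLM03} introduced the game in which a player pays
$\alpha$ per edge plus the sum of its distances. Demaine \emph{et
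al.}~\cite{DHM12} replaced the sum with the maximum, thus defining
\textsc{Max}NCG. The \emph{Price of Anarchy} (PoA) of \textsc{Max}NCG is
$2^{O(\sqrt{\log n})}$ for every $\alpha$~\cite{DHM12,MS13}, and it is constant
for $\alpha>19$~\cite{W22}. Recently, Schlegel~\cite{S26} proved a lower bound of
$2^{\Omega(\sqrt{\log n})}$ for $\alpha=1$, by subdividing the bipartite double
cover of a graph of Lavrov, Loh and Messegu\'e~\cite{LLM19}.

Budgets were considered in~\cite{LPR08} for directed links, and by Ehsani
\emph{et al.}~\cite{EFM15} for undirected ones. The max-distance game
of~\cite{EFM15}, which we call \textsc{Max}BG, is the subject of this paper.
There is a set $V$ of $n$ players, and each $v\in V$ has an integer
\emph{budget} $0\le b_v<n$. A strategy of $v$ is a set
$\sigma_v\subseteq V\setminus\{v\}$ of size $b_v$, and we say that $v$
\emph{buys} the edges towards $\sigma_v$. A profile $\sigma$ defines the
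undirected graph $G(\sigma)$ with edge set $\{(v,u): v\in V,\ u\in\sigma_v\}$. If
$G(\sigma)$ is connected, the cost of $v$ is
\begin{equation}
C_v(\sigma)=\max_{u\in V} d_{G(\sigma)}(v,u),
\end{equation}
while if it has $\kappa\ge2$ components every player pays $\kappa n^2$. A pure
\emph{Nash Equilibrium} (NE) is a profile in which no player can decrease its
cost by changing its own strategy. The PoA is the largest diameter of a NE,
divided by the smallest diameter of any profile.

Ehsani \emph{et al.} proved that a NE exists for every choice of the budgets.
They showed that the worst-case PoA is $\Theta(n)$, by means of trees whose
leaves have budget zero, and that it is $\Theta(1)$ when all budgets are equal to
1. They also found positive budgets for which it is $\Omega(\sqrt{\log n})$.
Their analysis leaves open the order of the PoA for positive budgets, and in
particular for a common budget $b\ge2$. We are not aware of any later progress on
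either question.

Two further papers are close to ours. Alon \emph{et al.}~\cite{ADH13} studied
players who can swap incident edges. Using $(k+1)$-dimensional tori, they built
graphs of diameter $\Omega(n^{1/(k+1)})$ in which no node can decrease its
eccentricity by inserting or swapping $k$ edges. Bil\`o, Gual\`a, Leucci and
Proietti~\cite{BGLP15} turned the 2-dimensional torus into an equilibrium of
\textsc{Max}NCG on a suitable \emph{host graph}. Their idea is to subdivide the
torus and to let the new \emph{path vertices} pay for all the edges. The original
\emph{junction vertices} are then stable because, whichever available edges they
add, some antipodal vertex remains as far as before.

\paragraph{Our results.}
Let $\poa(n,b)$ be the PoA of \textsc{Max}BG when all the $n$ players have budget
$b$, and let $\log$ denote the logarithm to base 2. Our main result is
\begin{equation}\label{eq:main}
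\frac1{16}\,n^{\frac{1}{\log b+\log\log b+35}}\;\le\;\poa(n,b)\;\le\;
16\,n^{\frac{1}{\log b-2\log\log b}},
\end{equation}
where the lower bound holds for all $2\le b<n$ and the upper bound for all
$512\le b<n$. Thus the PoA jumps from constant to polynomial as soon as the
common budget exceeds 1, and it becomes constant again only when
$b=n^{\Omega(1)}$. For small budgets we also prove
$\poa(n,b)=\Omega(n^{1/(b+1)})$. For arbitrary positive budgets we show that the
worst-case PoA is $\Omega(\sqrt n)$ and $O(n^{0.99})$. Finally, the bounds
in~(\ref{eq:main}) also hold for the largest diameter of a graph which is stable
under $b$ insertions.

Our lower bounds start from the junction and path vertices of~\cite{BGLP15}. With
budgets, this device lets a junction have a degree much larger than $b$, because
its edges are paid for by others. However, no host graph restricts our players,
so an antipodal vertex must survive \emph{every} choice of $b$ new neighbors.
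Tori achieve this by spending one dimension per neighbor, which gives an exponent
of order $1/b$. The graphs of~\cite{LLM19}, used as in~\cite{S26}, need an
alphabet that grows with $n$. This gives an exponent of order
$1/(\log b+\log\log n)$, which vanishes for fixed $b$. Our main technical
contribution is a family of graphs that avoids both losses.

Section 2 collects some properties of equilibria. The upper bounds are proved in
Section 3 and the lower bounds in Section 4, and Section 5 lists what remains
open.

\section{Preliminary results}

For a connected graph $G$, we write $\rho_G$ for the radius, $\delta_G$ for the
diameter, and $\varepsilon_G(v)$ for the eccentricity of $v$. For a nonempty set
of nodes $X$, we let $d_G(X,u)=\min_{x\in X}d_G(x,u)$ and
$\varepsilon_G(X)=\max_u d_G(X,u)$. A \emph{shortest path forest} rooted at $X$
assigns to each $u\notin X$ a parent, namely a neighbor at distance $d_G(X,u)-1$
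from $X$.

From now on all budgets are positive. Then all the players can buy an edge
towards one of them, and so the smallest diameter of a profile is 1 or 2.
Moreover, every NE is connected. Indeed, in each component there are at least as
many purchases as nodes, so some edge lies on a cycle or is bought twice. If
there were a second component, a buyer of this edge would gain by redirecting it
there.

The next lemma says that any small set of nodes can be used by some player whose
own edges are not needed. Deviations that preserve a shortest path tree are a
standard tool, see e.g.~\cite{BGLP15,MS13}.

\begin{lemma}\label{lm:leaf}
Let $G=G(\sigma)$ be a NE in which all budgets are at least $b$. Let
$1\le|X|\le b$, and let $z$ be a node without children in a shortest path forest
rooted at $X$. Then $\varepsilon_G(z)\le\varepsilon_G(X)+1$.
\end{lemma}
\begin{proof}
Let $z$ switch to a strategy containing $X\setminus\{z\}$. For every $u\ne z$,
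the path of the forest from $u$ to $X$ avoids $z$. Hence it survives, and it now
ends at a neighbor of $z$. The new cost of $z$ is thus at most
$\varepsilon_G(X)+1$, and it cannot be smaller than the old one. \qed
\end{proof}

Eccentricities in a NE are almost equal. The following proof adapts an argument
that Wang~\cite{W22} used for biconnected components in \textsc{Max}NCG.

\begin{lemma}\label{lm:ecc}
If $G=G(\sigma)$ is a NE, then $\delta_G\le\rho_G+2$.
\end{lemma}
\begin{proof}
Fix a node $v$ and some $a\in\sigma_v$. We first find a node $x\ne v$ with
$\varepsilon_G(x)\le\rho_G+1$, and a shortest path tree $T'$ rooted at $x$ in
which $a$ is not a child of $v$.

Let $T$ be a shortest path tree rooted at a center $c$. If $a$ is not a child of
$v$ in $T$, then $v\neq c$, and we take $x=c$ and $T'=T$. Otherwise, let $x$ be a
node without children in the subtree of $T$ rooted at $a$. Lemma~\ref{lm:leaf}
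with $X=\{c\}$ gives $\varepsilon_G(x)\le\rho_G+1$. Since $d_G(x,a)<d_G(x,v)$,
any shortest path tree rooted at $x$ can serve as $T'$.

If $x\in\sigma_v$, then clearly $\varepsilon_G(v)\le\varepsilon_G(x)+1$. If not,
let $v$ replace $a$ with $x$. The only edge of $T'$ that may disappear is the one
between $v$ and its parent. So $v$ reaches its descendants along $T'$, and all
the other nodes through $x$, within distance $\varepsilon_G(x)+1$. As $\sigma$ is
a NE, in both cases $\varepsilon_G(v)\le\varepsilon_G(x)+1\le\rho_G+2$. \qed
\end{proof}

Every forest has a node without children, so the two lemmas give the following.

\begin{corollary}\label{crl:cover}
Let $G$ be a NE in which all budgets are at least $b$. Then
$\varepsilon_G(X)\ge\rho_G-1\ge\delta_G-3$ whenever $1\le|X|\le b$.
\end{corollary}

\section{Upper bounds}

We first show that the property in Corollary~\ref{crl:cover} forces balls to grow
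quickly. Ball growth was used for NCGs in~\cite{DHM12}. To obtain the right
leading term in the exponent, we need to gain a factor of almost $b$ each time
the radius doubles. We do so with a random covering, in the spirit of
Rogers~\cite{R57}.

\begin{lemma}\label{lm:growth}
Let $G$ be a connected graph on $n$ nodes such that
$\varepsilon_G(X)\ge\delta_G-3$ whenever $1\le|X|\le b$. If $\gamma\ge1$ is a
real number with $b\ge 2^{\gamma+1}\gamma\ln(8\gamma)$, then
$\delta_G\le16\,n^{1/\gamma}$.
\end{lemma}
\begin{proof}
For a real $t\geq 0$, let $N(v,t)$ be the set of nodes at distance at most $t$
from $v$. We start with the following fact.
\begin{itemize}
\item[$(*)$] If $0\le t\le\delta_G$ and $1\le|X|\le b$, then for every node $v$
there is $y\in N(v,t)$ with $d_G(X,y)>t-4$.
\end{itemize}
To see this, take $u$ with $d_G(X,u)\ge\delta_G-3$. Let $y$ be the node at
distance $\min\{\lfloor t\rfloor,d_G(v,u)\}$ from $v$ on a shortest path to $u$.
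Then $d_G(y,u)\le\delta_G-\lfloor t\rfloor$, and so
$d_G(X,y)\ge\lfloor t\rfloor-3>t-4$.

We may assume $\delta_G>16$. For a real $x\ge4$, let $M(x)=\min_v|N(v,x-4)|$. We
prove that $M(x)\ge(x/16)^\gamma$ for all $4\le x\le\delta_G$; the lemma follows
by taking $x=\delta_G$. The inequality is trivial for $x\le16$. So let
$16<x\le\delta_G$, and assume inductively that it holds on $[4,x/2]$.

Fix a node $v$, and set $N=N(v,x-4)$, $\eta=\frac1{4\gamma}$ and
$t=(1+\eta)\frac x2\le\delta_G$. Let $P$ be a maximal subset of $N(v,t)$ whose
nodes are at pairwise distance larger than $\eta x$. We distinguish two cases.

Suppose that $|P|\ge(8\gamma)^\gamma=(2/\eta)^\gamma$. The balls $N(p,\eta x/2)$,
$p\in P$, are pairwise disjoint. They are contained in $N$, because
$t+\eta x/2\le 3x/4\le x-4$. Since $\eta x/2+4\le x/2$, we obtain
\[
|N|\ge|P|\cdot M\Big(\frac{\eta x}2+4\Big)\ge
\Big(\frac2\eta\Big)^\gamma\Big(\frac{\eta x}{32}\Big)^\gamma
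=\Big(\frac x{16}\Big)^\gamma .
\]

Suppose now that $|P|<(8\gamma)^\gamma$, and let $s=(1-\eta)\frac x2-4>0$. As
$t+s=x-4$, the balls $N(p,s)$, $p\in P$, are contained in $N$. Each of them has
size at least
\[
\mu=M\Big((1-\eta)\frac x2\Big)\ge
\frac{(1-\eta)^\gamma}{2^\gamma}\Big(\frac x{16}\Big)^\gamma\ge
\frac1{2^{\gamma+1}}\Big(\frac x{16}\Big)^\gamma .
\]
Let $X$ consist of $b$ independent uniform samples from $N$. If $X$ met all these
balls, then by the maximality of $P$ every node of $N(v,t)$ would be within
distance $\eta x+s=t-4$ from $X$, contradicting $(*)$. So $X$ always misses one
of the balls. A given ball is missed with probability at most $e^{-b\mu/|N|}$,
and hence $|P|\,e^{-b\mu/|N|}\ge1$. It follows that
$|N|\ge b\mu/(\gamma\ln(8\gamma))\ge(x/16)^\gamma$. \qed
\end{proof}

\begin{theorem}\label{th:UB}
If all budgets are at least $b\ge512$, then the PoA is at most
$16\,n^{1/(\log b-2\log\log b)}$.
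\end{theorem}
\begin{proof}
Let $\gamma=\log b-2\log\log b$. Since $\log b\ge9$, we have
$1\le\gamma\le\log b$ and $2\ln(8\log b)\le\log b$. Therefore
\[
2^{\gamma+1}\gamma\ln(8\gamma)\le\frac{2b}{\log^2b}\cdot\log b\cdot\ln(8\log b)\le b,
\]
and we can apply Corollary~\ref{crl:cover} and Lemma~\ref{lm:growth}. \qed
\end{proof}

Lemma~\ref{lm:growth} says nothing about very small budgets. A different argument
shows that one edge per player already rules out a linear PoA: every long
shortest path of a NE must have a long side branch.

\begin{theorem}\label{th:sublinear}
If all budgets are positive, then the PoA is
$O(n^{\log21/\log22})=O(n^{0.99})$.
\end{theorem}
\begin{proof}
Let $G$ be a NE, and write $\rho=\rho_G$. For an integer $1\le R\le\delta_G/2$,
call \emph{$R$-ball} the set of nodes at distance less than $R$ from the midpoint
of a shortest path with $2R$ edges. Let $M(R)$ be the minimum size of an
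$R$-ball. We claim that
\begin{equation}\label{eq:branch}
M(21\ell)\ge22\,M(\ell)\qquad\text{for all integers }3\le\ell\le\delta_G/42 .
\end{equation}
This implies the theorem. Indeed, if $\delta_G\ge6$ and $j$ is the largest integer
with $6\cdot21^j\le\delta_G$, then $n\ge M(3\cdot21^j)\ge22^j$ and
$\delta_G<126\cdot21^j$.

To prove~(\ref{eq:branch}), let $P=(p_{-21\ell},\dots,p_{21\ell})$ be a shortest
path. Cutting $P$ into 21 subpaths with $2\ell$ edges gives 21 disjoint
$\ell$-balls inside the $21\ell$-ball around $p_0$. We find one more.

By symmetry, assume that $p_0$ buys $(p_0,p_1)$. Let $G^-$ be $G$ without this
edge, and let $s=5\ell$. If $p_0$ replaces $p_1$ with $p_{2s}$, the graph remains
connected and the eccentricity of $p_0$ does not drop below $\rho$. Hence there
is a node $u$ such that the function $f=d_{G^-}(\cdot,u)$, which may take the
value $\infty$, satisfies $f(p_0)\ge\rho$ and $f(p_{2s})\ge\rho-1$. Walking along
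$P$ we get
\[
f(p_i)\ge
\begin{cases}
\rho-2s & \text{if } 0<i<2s,\\
\rho-1+s-|i-s| & \text{otherwise.}
\end{cases}
\]

Let $P'$ be a shortest path from $p_s$ to $u$ in $G$. Its length is at most
$\rho+2$ by Lemma~\ref{lm:ecc}. It avoids the edge $(p_0,p_1)$, as otherwise it
would traverse it from $p_1$ to $p_0$ and would have length at least
$s+f(p_0)>\rho+2$. So its length is $f(p_s)\ge\rho-2s\ge3s+\ell$, where we used
$\rho\ge\delta_G-2\ge42\ell-2$. Let $y$ be the node of $P'$ at distance $3s$ from
$p_s$. Then $y$ is the midpoint of a shortest path with $2\ell$ edges,
$d_G(p_0,y)\le20\ell$, and $f(y)\le\rho+2-3s$.

It remains to check that $y$ is at distance at least $2\ell$ from $P$. A shortest
path from $y$ to the node set of $P$ uses no edge of $P$, so we can measure this
distance in $G^-$. For $0<i<2s$ we have
$d_{G^-}(y,p_i)\ge f(p_i)-f(y)\ge s-2\ge2\ell$. For the other indices we have both
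\[
d_{G^-}(y,p_i)\ge f(p_i)-f(y)\ge4s-3-|i-s|
\]
and $d_{G^-}(y,p_i)\ge|i-s|-3s$, the latter by the triangle inequality in $G$.
Averaging gives $d_{G^-}(y,p_i)\ge(s-3)/2\ge2\ell$. Thus the $\ell$-ball around
$y$ is disjoint from the previous 21, and it lies in the $21\ell$-ball around
$p_0$. \qed
\end{proof}

\section{Lower bounds}

Table~\ref{tab:bounds} compares the bounds of this section with those of the
previous one.

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|}
\hline
Budgets & Lower bound & Upper bound\\
\hline
all positive & $\Omega(\sqrt n)$ & $O(n^{0.99})$\\
all equal to $b\ge2$ & $\Omega(n^{1/(b+1)})$ & $O(n^{0.99})$\\
all equal to $b\ge512$ & $\Omega(n^{1/(\log b+\log\log b+35)})$ &
$O(n^{1/(\log b-2\log\log b)})$\\
\hline
\end{tabular}
\end{center}
\caption{Bounds to the worst-case PoA. The last lower bound holds for all
$b\ge2$.}
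\label{tab:bounds}
\end{table}

All our equilibria are built from graphs with the following property. A connected
graph $\Gamma$ of diameter $D\ge1$ is \emph{$h$-remote} if, for any $h$ edges (not
necessarily distinct), there is a vertex at distance $D$ from all their
endpoints.

To turn such a graph into a NE we use junction and path vertices, as
in~\cite{BGLP15}; see also~\cite{S26}. We also attach a small clique to each
junction. The clique absorbs the budget of the junction, and it provides the
vertices that remain far away after a deviation.

\begin{lemma}\label{lm:reduction}
Let $b\ge2$, let $\Gamma$ be a $(b+1)$-remote graph of diameter $D$, and let
$n\ge(2b+1)(|V(\Gamma)|+|E(\Gamma)|)$. Then the game with $n$ players of budget
$b$ has a NE $G$ of diameter $2D+2$. Moreover, no node can decrease its
eccentricity even by adding $b$ incident edges to $G$.
\end{lemma}
\begin{proof}
The players and their strategies are as follows.
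\begin{itemize}
\item For each $x\in V(\Gamma)$ there are a \emph{junction vertex} $x$ and $2b$
\emph{satellites} of $x$. These $2b+1$ players are ordered cyclically, and each
buys the edges towards the next $b$.
\item For each $(x,y)\in E(\Gamma)$ there are $2b-3$ \emph{path vertices}, ordered
cyclically. Each buys the edges towards $x$, $y$, and the next $b-2$.
\item Each remaining player is a further satellite of one fixed junction $x$. It
buys the edges towards $x$ and $b-1$ of the original satellites of $x$.
\end{itemize}
Every player buys exactly $b$ edges. Let $G$ be the resulting graph. Define the
set $A(p)$ of \emph{anchors} of $p$ to be $\{p\}$ if $p$ is a junction, and the
set of junctions adjacent to $p$ otherwise. Notice that $A(p)$ is nonempty and is
contained in an edge of $\Gamma$.

No two junctions are adjacent, and two adjacent non-junctions have the same
anchors. Hence, for every junction $z$,
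\begin{equation}\label{eq:dist}
d_G(p,z)=
\begin{cases}
2\,d_\Gamma(A(p),z) & \text{if $p$ is a junction,}\\
2\,d_\Gamma(A(p),z)+1 & \text{otherwise.}
\end{cases}
\end{equation}
Every vertex is within distance 1 from a junction. So junctions have eccentricity
at most $2D+1$, and all the other vertices at most $2D+2$.

Let $v$ be a player and let $S$ be a set of at most $b$ other players. As $\Gamma$
is $(b+1)$-remote, some $z\in V(\Gamma)$ is at distance $D$ in $\Gamma$ from all
the anchors of the vertices in $S\cup\{v\}$. Let $u$ be a satellite of $z$. No
$p\in S\cup\{v\}$ is a satellite of $z$, so every path from $p$ to $u$ traverses
$z$. By~(\ref{eq:dist}), $d_G(p,u)$ equals $2D+1$ if $p$ is a junction, and $2D+2$
otherwise. In particular $d_G(v,u)=\varepsilon_G(v)$, and $G$ has diameter
$2D+2$.

Now add to $G$ the edges between $v$ and $S$. A shortest path from $v$ to $u$
either lies in $G$, or starts with a new edge and continues in $G$. In the second
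case its length is at least $1+(2D+1)\ge\varepsilon_G(v)$. So the eccentricity of
$v$ does not decrease. Giving up its old edges cannot help $v$, and therefore $G$
is a NE. \qed
\end{proof}

We first apply this construction to tori, which play the same role as
in~\cite{ADH13,BGLP15}. For $D\geq 1$, let $T(h,D)$ be the graph on
$\mathbb Z_{2D+1}^h$ in which two distinct vertices are adjacent if they differ by
$0$ or $\pm1$ in each coordinate. It is regular of degree $3^h-1$.

\begin{lemma}\label{lm:torus}
$T(h,D)$ has diameter $D$ and is $h$-remote.
\end{lemma}
\begin{proof}
The distance between two vertices is the largest cyclic distance between
corresponding coordinates, so the diameter is $D$. Given $h$ edges, the $i$-th
coordinates of the endpoints of the $i$-th edge belong to a set $\{c_i,c_i+1\}$.
The vertex whose $i$-th coordinate is $c_i+D+1$, for every $i$, is at distance $D$
from all the endpoints. \qed
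\end{proof}

\begin{theorem}\label{th:torus}
For $2\le b<n$, we have $\poa(n,b)=\Omega(n^{1/(b+1)})$.
\end{theorem}
\begin{proof}
The graph $T(b+1,D)$ has at most $(3(2D+1))^{b+1}$ vertices and edges altogether,
and $2b+1\le2^{b+1}$. So Lemma~\ref{lm:reduction} applies whenever
$6(2D+1)\le n^{1/(b+1)}$. Take the largest such $D\geq 1$; if there is none, the
claim is trivial. \qed
\end{proof}

If the budgets may differ, two dimensions are enough.

\begin{theorem}\label{th:sqrt}
For every $n\ge63$ there are budgets in $\{1,2\}$ for which the PoA is
$\Omega(\sqrt n)$.
\end{theorem}
\begin{proof}
Let $D\ge1$ be the largest integer with $7(2D+1)^2\le n$, and let $\Gamma=T(2,D)$.
Give each junction two satellites. These three players have budget 1 and buy the
edges of a triangle in cyclic order. All the other players, who are at least
$4(2D+1)^2=|E(\Gamma)|$, are path vertices of budget 2. Each of them is assigned
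to an edge of $\Gamma$, so that every edge gets at least one, and buys the edges
towards its endpoints. Equation~(\ref{eq:dist}) and the resulting bounds on the
eccentricities hold as before.

If $v$ has budget 1 and switches to $S$, then $|S\cup\{v\}|=2$. Since $\Gamma$ is
2-remote, the proof of Lemma~\ref{lm:reduction} shows that $v$ does not gain.

If $v$ is a path vertex, nobody buys an edge towards it. So, after it switches to
$S$, its only neighbors are the two vertices of $S$. Choose $z$ at distance $D$
from their anchors, and a satellite $u$ of $z$. Both vertices of $S$ are at
distance at least $2D+1$ from $u$ in the original graph, so the new cost of $v$ is
at least $2D+2$. Hence the profile is a NE, and its diameter is
$2D+2=\Omega(\sqrt n)$. \qed
\end{proof}

We now come to the main construction, which gives $h$-remote graphs much smaller
than tori. Its starting point is a graph on words of length $m$, where position
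$i$ has weight $2^i$ and an edge transfers one unit of weight from a symbol to
another. These are the Sierpi\'nski graphs of~\cite{KM97}, close relatives of the
graphs in~\cite{LLM19}. Words without common symbols are at maximum distance, but
avoiding $k$ given words takes an alphabet of about $km$ symbols.

To remove the factor $m$, we use a separate alphabet for each band of about
$\log k$ consecutive positions, and we keep only the words that use few symbols of
each alphabet. We then add registers, which let a walk pass from one alphabet to
the next without wasting a step.

Fix integers $k\ge2$ and $m\ge1$, and let
\[
w=\lceil\log k\rceil,\qquad r=\lceil m/w\rceil,\qquad q=k(w+4)+1 .
\]
Let $L_0=0$ and $L_j=m-(r-j)w$ for $1\le j\le r$. \emph{Band} $j$ consists of the
positions $i$ with $L_{j-1}\le i<L_j$. So band 1 has between 1 and $w$ positions,
every other band has exactly $w$, and $L_r=m$. Let $\Sigma_1,\dots,\Sigma_r$ be
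disjoint alphabets of size $q$, and say that the symbols of $\Sigma_j$ have
\emph{rank} $j$. A \emph{tape} is a word $a=a_0a_1\cdots a_{m-1}$ over their
union. It is \emph{legal} if, for every $1\le j\le r$:
\begin{enumerate}
\item[(i)] each position of band $j$ holds a symbol of rank at least $j$;
\item[(ii)] the set $W_j(a)$ of the symbols of rank at least $j$ that occur in the
first $L_j$ positions has size at most $w+2$.
\end{enumerate}

The vertices of the graph $\Gamma(k,m)$ are the tuples
\[
\langle a;\ x_1,\dots,x_{r-1};\ y_1,\dots,y_r\rangle
\]
made of a legal tape $a$ and of \emph{registers} $x_j,y_j\in\Sigma_j$. Two distinct
vertices are adjacent if one is obtained from the other by one of the following
moves, where $s$ and $t$ are symbols and $s^i$ denotes $i$ copies of $s$.
\begin{enumerate}
\item[(M1)] For some $0\le i<m$, replace a prefix $s^it$ of the tape with $t^is$.
For $i=0$, this changes the first symbol arbitrarily.
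\item[(M2)] For some $1\le j<r$ with $x_j=t$, replace a prefix $s^{L_j}$ of the
tape with $t^{L_j}$, and set $x_j$ to $s$.
\item[(M3)] Replace $\langle s^m;x_1,\dots,x_{r-1};y_1,\dots,y_{r-1},t\rangle$ with
\[
\langle t^m;y_1,\dots,y_{r-1};x_1,\dots,x_{r-1},s\rangle .
\]
\end{enumerate}
Each move is undone by a move of the same kind. Move (M1) is the adjacency rule
of~\cite{KM97}, while (M3) joins copies of a graph in the manner of transpose, or
swapped, networks~\cite{MMHE93}.

\begin{lemma}\label{lm:diam}
Let $\Lambda=\sum_{j=1}^r2^{L_j}$. Any two vertices of $\Gamma(k,m)$ are at
distance at most $D=2\Lambda-1$.
\end{lemma}
\begin{proof}
In this proof we allow moves that change nothing. Let $a$ be a tape, $s$ a symbol
and $0\le\ell\le m$, and ignore legality for the moment. We can \emph{fill} the
first $\ell$ positions with $s$ by $2^\ell-1$ moves (M1), without touching the
other positions, in such a way that
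\begin{equation}\label{eq:fill}
\text{position $i<\ell$ always holds one of } s,a_i,a_{i+1},\dots,a_{\ell-1}.
\end{equation}
This follows by induction on $\ell$: fill the first $\ell-1$ positions with $s$,
replace the prefix $s^{\ell-1}a_{\ell-1}$ with $(a_{\ell-1})^{\ell-1}s$, and fill
the first $\ell-1$ positions with $s$ again.

Let $v=\langle a;x;y\rangle$ be a vertex, and let
$z\in\Sigma_1\times\dots\times\Sigma_r$. Starting from $v$, we perform $r$ phases.
In phase $j$ we fill the first $L_j$ positions with $z_j$ and then, if $j<r$, we
apply (M2) with index $j$. After $\Lambda-1$ moves we reach
\[
v[z]=\langle (z_r)^m;\ z_1,\dots,z_{r-1};\ y_1,\dots,y_r\rangle .
\]

We show that this is a walk in $\Gamma(k,m)$. The registers always have the right
ranks, so only the tapes need to be checked. Assume that the tape $a'$ at the
beginning of phase $j$ is legal. If $j>1$, its first $L_{j-1}$ positions hold one
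and the same symbol, because of the last move (M2). Consider any tape met while
filling.
\begin{itemize}
\item By~(\ref{eq:fill}), a position of a band $g\le j$ holds either $z_j$, or a
symbol that $a'$ has in band $g$ or higher. The bands $g>j$ are untouched. So (i)
holds.
\item The first $L_j$ positions hold at most $w+2$ distinct symbols: $z_j$, those
of band $j$ of $a'$, and the one that $a'$ has in the lower bands. So (ii) holds
for the indices $g\le j$.
\item For $g>j$, the only symbol that can be new in the first $L_g$ positions is
$z_j$, whose rank is less than $g$. So $W_g$ is contained in $W_g(a')$, and (ii)
holds for $g$.
\end{itemize}
The closing move (M2) writes a single symbol of rank $j$ in the first $L_j$
positions. This preserves (i), leaves $|W_g|=1$ for $g\le j$, and adds nothing to
$W_g$ for $g>j$. Hence all the tapes are legal.

Finally, let $v$ and $v'$ be two vertices, whose last $r$ registers are $y$ and
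$y'$, respectively. The vertices $v[y']$ and $v'[y]$ are related by (M3), so the
distance between $v$ and $v'$ is at most $2(\Lambda-1)+1=D$. \qed
\end{proof}

\begin{lemma}\label{lm:far}
For any $k$ vertices of $\Gamma(k,m)$, there is a vertex at distance exactly $D$
from all of them. In particular, $\Gamma(k,m)$ has diameter $D\ge2^{m+1}-1$ and is
$\lfloor k/2\rfloor$-remote.
\end{lemma}
\begin{proof}
By (i), a symbol of rank $j$ can only occur in the first $L_j$ positions of a
legal tape. By (ii), the tape then contains at most $w+2$ symbols of rank $j$.
Counting the registers, a vertex contains at most $w+4$ of them. Since
$q>k(w+4)$, for each $j$ there is $z_j\in\Sigma_j$ that occurs in none of the $k$
given vertices. Consider the vertex
\[
u=\langle (z_r)^m;\ z_1,\dots,z_{r-1};\ z_1,\dots,z_r\rangle .
\]

Give weight $2^i$ to position $i$ of the tape, and weight $2^{L_j}$ to the
registers $x_j$ and $y_j$. The total weight is
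$(2^m-1)+2\sum_{j<r}2^{L_j}+2^m=D$. Let $\varphi(v)$ be the total weight of the
positions and registers of $v$ that hold one of $z_1,\dots,z_r$.

In each move, for some $\ell$, a prefix of weight $2^\ell-1$ passes from $s$ to
$t$, while a position or register of weight $2^\ell$ passes from $t$ to $s$.
Besides this, (M3) only exchanges registers of equal weight. So $\varphi$ changes
by at most 1 along an edge. Now $\varphi(u)=D$, while $\varphi$ is zero on the
given vertices. Hence they are at distance at least $D$ from $u$, and equality
follows from Lemma~\ref{lm:diam}. \qed
\end{proof}

\begin{lemma}\label{lm:size}
$\Gamma(k,m)$ has at most $(2^{31}k\log k)^{m+2}$ vertices, and the same bound
holds for its edges.
\end{lemma}
\begin{proof}
Let $Q=q+w+2\le7kw$ and $K=20kw\ge eQ$. In a legal tape, the symbols of band $j$
belong to $W_j$, and $W_j\subseteq\Sigma_j\cup W_{j+1}$, where
$W_{r+1}=\emptyset$. The set $\Sigma_j\cup W_{j+1}$ has size at most $Q$.

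For $j=r,r-1,\dots,2$, we choose first $W_j$ and then the content of band $j$. The
number of choices for each $j$ is at most
\[
(w+2)^w\sum_{i\le w+2}\binom Qi\le(w+2)^w\Big(\frac{eQ}{w+2}\Big)^{w+2}\le K^{w+2}.
\]
Then there are at most $Q^{L_1}$ choices for band 1, and $q^{2r-1}$ for the
registers. As $L_1+(r-1)w=m$ and $r\le m/w+1$, the number of vertices is at most
\[
K^{m+4r-3}\le K^{m+1}\cdot K^{4m/w}\le K^{m+1}\cdot2^{24m},
\]
where we used $\log K\le6w$.

A vertex has at most $rq$ neighbors through (M1) with $i=0$. It has at most one
neighbor for every other index of (M1), for every index of (M2), and for (M3). So
its degree is at most $rq+m+r\le m(q+2)\le2^mK$. Thus both the vertices and the
edges are at most $(2^{25}K)^{m+2}$, and the claim follows from $K\le40k\log k$.
\qed
\end{proof}

We can now prove the main lower bound. No attempt has been made to optimize the
constants.

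\begin{theorem}\label{th:LB}
For $2\le b<n$, we have
$\poa(n,b)\ge\frac1{16}\,n^{1/(\log b+\log\log b+35)}$.
\end{theorem}
\begin{proof}
Let $R=2^{35}\,b\log b$ and $m=\lfloor\log n/\log R\rfloor-3$. We have to show that
$\poa(n,b)\ge n^{1/\log R}/16$. If $m<1$, then $n^{1/\log R}<16$, and the claim
holds because a NE exists~\cite{EFM15}.

Otherwise, let $k=2b+2$ and $\Gamma=\Gamma(k,m)$. By Lemma~\ref{lm:far}, $\Gamma$
is $(b+1)$-remote. Since $k\le3b$ and $\log k\le3\log b$, we have
$2^{31}k\log k\le R$. So Lemma~\ref{lm:size} gives
\[
(2b+1)\big(|V(\Gamma)|+|E(\Gamma)|\big)\le(4b+2)R^{m+2}\le R^{m+3}\le n .
\]
By Lemma~\ref{lm:reduction}, there is a NE of diameter $2D+2\ge2^{m+2}$. The
optimal diameter is at most 2, and hence
$\poa(n,b)\ge2^{m+1}\ge n^{1/\log R}/8$. \qed
\end{proof}

Theorems~\ref{th:UB} and~\ref{th:LB} prove~(\ref{eq:main}). Both exponents there
differ from $1/\log b$ by $O(\log\log b/\log^2b)$, which yields the following.

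\begin{corollary}
Let $2\le b=b(n)<n$. Then $\poa(n,b)=O(1)$ if and only if $b=n^{\Omega(1)}$.
Moreover, if $\log b=\Omega(\sqrt{\log n\log\log n})$, then
$\poa(n,b)=\Theta(n^{1/\log b})$.
\end{corollary}

Finally, we return to the setting of Alon \emph{et al.}~\cite{ADH13}. A connected
graph is \emph{$k$-insertion-stable} if no node can decrease its eccentricity by
adding at most $k$ incident edges. Such a graph is also stable under $k$ swaps at
a node.

\begin{theorem}
For $2\le k<n$, some $k$-insertion-stable graph on $n$ nodes has diameter at least
$\frac1{16}\,n^{1/(\log k+\log\log k+35)}$. For $k\ge512$, every such graph has
diameter at most $16\,n^{1/(\log k-2\log\log k)}$.
\end{theorem}
\begin{proof}
For the first claim, take the graph in the proof of Theorem~\ref{th:LB} with
budget $k$, or the complete graph if $m<1$. The former is $k$-insertion-stable by
Lemma~\ref{lm:reduction}.

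For the second claim, let $G$ be $k$-insertion-stable and let $1\le|X|\le k$. A
node of eccentricity $\delta_G$ can obtain eccentricity at most
$\varepsilon_G(X)+1$ by adding the edges towards $X$. So
$\varepsilon_G(X)\ge\delta_G-1$, and Lemma~\ref{lm:growth} applies as in
Theorem~\ref{th:UB}. \qed
\end{proof}

The tori of~\cite{ADH13} have the additional property that deleting an edge
increases the eccentricity of both its endpoints. We do not claim this for our
graphs.

\section{Conclusions}

We have shown that a common budget $b\ge2$ leads to a PoA which is polynomial in
$n$, with exponent $(1+o(1))/\log b$ as $b$ grows. In particular, giving every
player a second link raises the PoA from $\Theta(1)$ to $\Omega(n^{1/3})$, and
polynomially many links per player are needed to make it constant again.

Our bounds do not determine the exact exponent for a given value of $b$. For
general positive budgets, it lies between $1/2$ and $0.99$. For large $b$, it
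remains to decide whether the $\log\log b$ terms in~(\ref{eq:main}) can be replaced
with constants. It would also be interesting to know whether $k$-insertion-stable
graphs can reach the exponent $(1+o(1))/\log k$ while having the deletion property
of the tori.

\end{document}
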